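# A maximum principle for normal variation: short proofs of the Khoury–Shewchuk bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khoury and Shewchuk bounded the angle between the normal spaces at two nearby points of a manifold in terms of the local feature size. Their proof solves two constrained optimization problems, one for hypersurfaces and one for higher codimension, both with computer algebra. We give one short argument for all codimensions, and it yields a strictly better bound. In particular, their hypersurface bound is not sharp, contrary to their conjecture, and it holds in every codimension. We also give short proofs of their interpolation and triangle normal bounds.

## 1. Statements

Let $\Sigma\subset\mathbb R^d$ be a compact smooth $k$-manifold without boundary, with $1\le k<d$. Here smooth means at least $C^2$; the appendix treats $C^1$ manifolds.

Write $T_q$ and $N_q$ for the linear tangent and normal spaces at $q\in\Sigma$. In codimension one, $n_q$ is the outward unit normal. For subspaces with $\dim A\le\dim B$, let $\angle(A,B)$ be the largest angle that a unit vector of $A$ makes with $B$.

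The *medial axis* $M$ is the closure of the set of points with more than one nearest point on $\Sigma$. For $x\notin M$, let $\nu(x)$ be its nearest point. The *local feature size* is $\operatorname{lfs}(p)=\operatorname{dist}(p,M)$. For $p,q\in\Sigma$ with $|q-p|<\operatorname{lfs}(p)$, put
$$
\delta=\frac{|q-p|}{\operatorname{lfs}(p)},\qquad
\delta_N=\frac{\operatorname{dist}(q,\,p+T_p)}{\operatorname{lfs}(p)},\qquad
g=\frac{\delta}{(1-\delta^2)^{1/4}}.
$$
Let $\theta=\angle(n_p,n_q)$ in codimension one, and $\theta=\angle(N_p,N_q)$ otherwise.

The paper [KS] has several main results. The hardest is the following pair of Normal Variation Lemmas, which we take as its main theorem. Section 4 proves the others.

**Theorem KS** ([KS, Lemmas 5 and 6]). *In codimension one, if $g<2$ (that is, $\delta^2<4\sqrt5-8$), then*
$$
\theta\le\eta_1(\delta):=\arccos(1-g^2/2), \tag{1}
$$
$$
\cos\theta\ge 1-\frac{\delta^2-\delta^4/2-2\delta_N^2}{\sqrt{(1-\delta^2)\big((2-\delta^2)^2-4\delta_N^2\big)}}. \tag{2}
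$$
*In any codimension, if $g<1$ (that is, $\delta^2<(\sqrt5-1)/2$), then*
$$
\theta\le\eta_2(\delta):=\arccos\sqrt{1-g^2}, \tag{3}
$$
$$
\cos^2\theta\ge(1-g^2/2)^2-\frac{\delta_N^2}{1-\delta^2}. \tag{4}
$$

### Previous work

For surfaces in $\mathbb R^3$, Amenta and Dey [AD] proved $\theta\le-\ln(1-\delta)$ by integrating the curvature of offset surfaces. Cheng, Dey and Ramos [CDR] proved $\theta=O(\delta)$ in all dimensions. Optimal bounds are known in terms of the global reach $\min\operatorname{lfs}$ [BLW, LW], but they do not give Theorem KS, which uses the feature size at one point only.

Theorem KS is the best previous result of this kind that I know. Its proof of (1) and (2) solves four nonlinear equations with Mathematica. Its proof of (3) and (4) combines a topological blocking argument with an optimization in six variables, again using Mathematica.

A recent preprint [SS, Lemma 3.3], of which I have seen only excerpts, rederives (1) and a refinement for surfaces. It uses tangent balls on the two sides of the surface, which is specific to codimension one. I know no proof of (3) and (4) other than the original.

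### What is new

Define
$$
\Phi(\delta)=\int_0^\delta\frac{dr}{\gamma(r)\sqrt{1-r^2}},\qquad
\gamma(r)=\begin{cases}1&\text{in codimension one},\\ \sqrt{1-r^2/4}&\text{otherwise.}\end{cases}
$$

**Theorem 1.** *For every $\delta<1$ we have $\theta\le\Phi(\delta)$. In particular, $\theta\le\arcsin\delta$ in codimension one.*

All four bounds have the form $\delta+c\,\delta^3+O(\delta^5)$, with these coefficients $c$:

| | codimension one | higher codimension |
|---|---|---|
| Theorem KS | $7/24$ | $10/24$ |
| Theorem 1 | $4/24$ | $5/24$ |

We show that $\Phi<\eta_1$ in every codimension whenever $0<g<2$. This gives (1), (3) and (4) at once. It disproves the conjecture of [KS] that (1) is sharp. It also shows that (1) holds in all codimensions, which [KS] considered "very unlikely". The remaining inequality (2) takes a few lines in Section 3.

The idea is to compare normal *lines* rather than points of $\Sigma$. Sliding a point along a normal line does not change the normal. So a worst case occurs at the midpoint of a normal chord of the ball $B(p,\operatorname{lfs}(p))$. There the two ends of the chord bound the curvature equally from both sides.

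The proof uses only the shape operator and Brouwer's invariance of domain. The latter says that a continuous injection between boundaryless manifolds of equal dimension has open image. We need it only for the standard ball-growing fact below, which [KS] use without proof.

## 2. The proof

The following lemma is standard; compare [F, Theorem 4.8], [DH] and [LS].

**Lemma 2.**

(a) *The set $E=\{(\nu(x),\,x-\nu(x)):x\notin M\}$ is open in the normal bundle of $\Sigma$.*

(b) *Let $y\in\Sigma$, and let $C\subset y+N_y$ be convex and disjoint from $M$. If $\nu=y$ at one point of $C$, then $\nu=y$ on $C$. Hence $y$ is a nearest point of $\Sigma$ to every point of $\overline C$.*

*Proof.* The map $\nu$ is continuous off $M$, because a limit of nearest points is a nearest point. So $x\mapsto(\nu(x),x-\nu(x))$ is a continuous injection of $\mathbb R^d\setminus M$ into the normal bundle, which is a $d$-manifold. Invariance of domain gives (a). The set $\{z\in C:\nu(z)=y\}$ is open in $C$ by (a) and closed in $C$ by continuity. This gives (b). ∎

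In Sections 2 and 3 we normalize so that $p=0$ and $\operatorname{lfs}(p)=1$. The open unit ball $F$ is then disjoint from $M$.

### Proof of Theorem 1

Let $K$ be the set of pairs $(x,m)$ such that $|x|\le\delta$, $m$ is a unit normal at $\nu(x)$, and $x$ lies on the line $\nu(x)+\mathbb Rm$. In codimension one, require $m$ to point outward. The set $K$ is compact.

Put $\vartheta(m)=\angle(m,n_p)$ in codimension one and $\vartheta(m)=\angle(m,N_p)$ otherwise. This function is 1-Lipschitz on the unit sphere with its angular metric. Fix $\lambda>1$, and let $(x,m)\in K$ maximize
$$
G(x,m)=\vartheta(m)-\lambda\,\Phi(|x|).
$$

It suffices to show that $x=0$. Indeed, then $\nu(x)=p$ and the maximum is $0$. Since $K$ contains $(q,m')$ for every unit normal $m'$ at $q$ (outward in codimension one), we get $\theta\le\lambda\Phi(\delta)$. Letting $\lambda\to1$ gives the theorem.

Suppose that $r=|x|>0$. Write $y=\nu(x)$, $x=y+tm$ and $\rho=\sqrt{1-r^2}$. By Lemma 2(b), $\nu=y$ on all of $(y+N_y)\cap F$.

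**Step 1: $x$ is the midpoint of its chord.** Sliding $x$ along the line $y+\mathbb Rm$ does not change $m$. By maximality, $x$ is the point of this line closest to $0$. So $x\perp m$, and the line meets $\partial F$ at $x\pm\rho m$.

**Step 2: $x$ can move at unit speed in any direction of $T_y$ while $m$ turns at speed at most $1/\rho$.** Let $S$ be the shape operator at $y$ in the direction $m$. The point $y$ is nearest to both chord ends $y+(t\pm\rho)m$, so the second derivative test gives $I-(t\pm\rho)S\succeq0$. Thus every eigenvalue $\mu$ of the symmetric operator $S$ satisfies
$$
\rho|\mu|\le1-t\mu .
$$
Hence $I-tS$ is invertible and $\|S(I-tS)^{-1}\|\le1/\rho$.

Given a unit vector $e\in T_y$, move $y$ along $\Sigma$ with initial velocity $\dot y=(I-tS)^{-1}e$. Carry $m$ along by projecting it onto the moving normal space and normalizing, so that initially $\dot m=-S\dot y$. Keep $t$ fixed and let $x=y+tm$. Then initially
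$$
\dot x=e,\qquad|\dot m|\le1/\rho .
$$
By Lemma 2(a), the relation $\nu(x)=y$ persists for a short time.

**Step 3: some direction of $T_y$ decreases $|x|$ at rate at least $\gamma(r)$.** Write $x=x_T+bw$, where $x_T\in T_y$, $b\ge0$ and $w\in N_y$ is a unit vector. In codimension one, $b=0$ by Step 1.

If $b>0$, then $w\perp m$ by Step 1. So the point $x-w=y+tm-w$ of $y+N_y$ is at distance at least $1$ from $y$. It cannot lie in $F$, since then $y$ would be its nearest point although $p$ is closer. Hence
$$
1\le|x-w|^2=r^2-2b+1,
$$
that is, $b\le r^2/2$. In every case $|x_T|\ge r\gamma(r)$, so $e=-x_T/|x_T|$ is the required direction.

Now move $(x,m)$ as in Step 2 with this $e$. The pair stays in $K$ for a short time. The term $\Phi(|x|)$ decreases at rate at least $\gamma(r)\Phi'(r)=1/\rho$, while $\vartheta(m)$ changes at rate at most $1/\rho$. Since $\lambda>1$, the function $G$ increases. This contradicts maximality. ∎

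### Deduction of (1), (3) and (4)

We have $\eta_1=2\arcsin(g/2)$ and $g\ge\delta$. For $\delta>0$,
$$
g'=\frac{1-\delta^2/2}{(1-\delta^2)^{5/4}}\ge\frac1{(1-\delta^2)^{3/4}}>\frac1{\sqrt{1-\delta^2}} .
$$
So for $0<g<2$ we have $\eta_1'=g'/\sqrt{1-g^2/4}>\Phi'$, and therefore $\theta\le\Phi(\delta)<\eta_1(\delta)$. This proves (1) in every codimension.

If $g<1$, then $\cos\theta\ge1-g^2/2>0$. Hence $\cos^2\theta\ge(1-g^2/2)^2\ge1-g^2$, which gives (3) and (4). ∎

## 3. The refinement (2)

Here we keep the observation of [KS] that tangent balls on opposite sides of a hypersurface are disjoint, but no optimization is needed.

The signed distance $f(x)=(x-\nu(x))\cdot n_{\nu(x)}$ is continuous on $F$, and $|f|=\operatorname{dist}(\cdot,\Sigma)$. Any segment joining points of opposite sign meets $\Sigma$. So $f$ is 1-Lipschitz, and it extends to $\overline F$.

Put $a=q\cdot n_p$ and $\beta=1-\delta^2$. Let $z_\pm=q\pm\ell_\pm n_q$, with $\ell_\pm>0$, be the ends of the normal chord of $F$ through $q$. By the intersecting chords theorem, $\ell_+\ell_-=\beta$.

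Lemma 2 gives $f(z_\pm)=\pm\ell_\pm$ and $f(\mp n_p)=\mp1$. Thus $|q\pm n_p|\ge1$, so $\delta_N=|a|\le\delta^2/2$. Also
$$
(1+\ell_\pm)^2\le|z_\pm\pm n_p|^2=2\pm2a+2\ell_\pm\cos\theta,
$$
which rearranges to
$$
2-2\cos\theta\le\frac{1\pm2a}{\ell_\pm}-\ell_\pm. \tag{5}
$$
The right side of (5) decreases in $\ell_\pm$. Set
$$
\Delta=\sqrt{(1+\beta)^2-4a^2},\qquad L_\pm=\sqrt\beta\,(1+\beta\pm2a)/\Delta .
$$
Since $L_+L_-=\beta=\ell_+\ell_-$, we have $\ell_\pm\ge L_\pm$ for at least one sign. For that sign, (5) gives
$$
2-2\cos\theta\le\frac{1+\beta\pm2a}{L_\pm}-L_+-L_-
=\frac{\Delta}{\sqrt\beta}-\frac{2\sqrt\beta\,(1+\beta)}{\Delta}
=\frac{1-\beta^2-4a^2}{\sqrt\beta\,\Delta}.
$$
This is (2), and the proof of Theorem KS is complete. ∎

## 4. The other bounds of Khoury and Shewchuk

The statements in this section are those of [KS], except that $\Phi$ replaces the larger functions $\eta_1$ and $\eta_2$.

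The *empty ball size* is $\operatorname{ebs}(y)=\operatorname{dist}(y,M\cap(y+N_y))\ge\operatorname{lfs}(y)$. By Lemma 2(b),
$$
\operatorname{dist}(y+Ln,\Sigma)=L\quad\text{for all unit }n\in N_y\text{ and }0<L\le\operatorname{ebs}(y). \tag{6}
$$

Let $\tau$ be a simplex with vertices $v_i\in\Sigma$. Let $x=\sum\lambda_iv_i\in\tau\setminus M$, where the $\lambda_i$ are barycentric coordinates. Put $\tilde x=\nu(x)$ and $h=|x-\tilde x|$. We use the classical variance identity
$$
\sum\lambda_i|v_i-z|^2=|x-z|^2+V,\qquad V=\sum\lambda_i|v_i-x|^2\ge h^2. \tag{7}
$$
For related interpolation bounds see Waldron [W] and, for global reach, [ALS].

**Proposition 3** ([KS, Lemma 1]). *If $\tau$ lies in the closed ball with center $c$ and radius $r$, and $r<L\le\operatorname{ebs}(\tilde x)$, then*
$$
h\le L-\sqrt{L^2-r^2+|x-c|^2}.
$$
*Equality holds if $\Sigma$ is a round sphere of radius $L$ and the vertices lie on the boundary of the ball.*

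*Proof.* Taking $z=c$ in (7) gives $V\le r^2-|x-c|^2$. In particular $h<L$. Write $x=\tilde x+hn$ with $n$ a unit normal. Taking $z=\tilde x+Ln$ and using (6) gives $L^2\le(L-h)^2+V$. Combine the two inequalities. In the spherical case both are equalities. ∎

**Proposition 4** ([KS, Lemmas 2 and 4]). *Let $k\ge2$. Let $\tau$ be a triangle with circumradius $R$ and angle $\phi$ at its vertex $v$. If $0<L\le\operatorname{ebs}(v)$, then*
$$
\sin\angle(\operatorname{aff}\tau,T_v)\le\frac RL\max\{1,\cot(\phi/2)\}.
$$

*Proof.* The left side is the largest length of the projection $w$ of a unit vector $n\in N_v$ onto the plane of $\tau$. Let the edges at $v$ have lengths $a,b$, and let $X,Y$ be the inner products of $w$ with their unit directions. Applying (6) to $\pm n$ gives $|X|\le a/(2L)$ and $|Y|\le b/(2L)$. Plane geometry gives
$$
|w|^2\sin^2\phi=X^2+Y^2-2XY\cos\phi,\qquad 4R^2\sin^2\phi=a^2+b^2-2ab\cos\phi .
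$$
Dividing,
$$
\frac{L^2|w|^2}{R^2}\le\frac{a^2+b^2+2ab|\cos\phi|}{a^2+b^2-2ab\cos\phi}.
$$
If $\phi\ge\pi/2$, the right side is $1$. Otherwise, since $2ab\le a^2+b^2$, it is at most $(1+\cos\phi)/(1-\cos\phi)=\cot^2(\phi/2)$. ∎

Another proof for the vertex with the largest angle appears in [ACDL, Appendix A.2].

Finally, put $\alpha(\phi)=\arcsin\min\{1,\kappa\cot(\phi/2)\}$, with $\kappa$ as specified below.

**Proposition 5** ([KS, Lemmas 9 and 12]). *Let $k\ge2$, let $\tau$ be a triangle with circumradius $R$, and let $0<\phi\le\pi/3$. Then*
$$
\angle(\operatorname{aff}\tau,T_{\tilde x})\le\max\Big\{A_1+\alpha(\phi),\ A_2+\alpha\big(\tfrac{\pi-\phi}2\big)\Big\}
$$
*in each of the following cases.*

(a) *$R\le\kappa\operatorname{lfs}(v_i)$ for all $i$, with $\kappa\le1/2$. Here $A_1=\Phi(\sqrt2\kappa)$ and $A_2=\Phi(2\kappa)$.*

(b) *Some $u\in\Sigma$ is at the same distance $s\le\epsilon\operatorname{lfs}(u)$ from all three vertices, with $\epsilon<1/2$. Here $\kappa=\epsilon/(1-\epsilon)$, $A_1=\Phi(\kappa)$ and $A_2=2\Phi(\epsilon)$.*

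*Proof.* Let $B$ be the open ball whose boundary contains the vertices, centered at the circumcenter in (a) and at $u$ in (b). In both cases $B$ is disjoint from $M$. In (b) we have $R\le s\le\kappa\operatorname{lfs}(v_i)$, because lfs is 1-Lipschitz.

We claim that $\tilde x\in\overline B$. We may assume $h>0$, so $x\in B$. The point $x$ splits the chord of $B$ on the line $x\tilde x$ into a part of length $\ell$ leading away from $\tilde x$ and a part of length $\ell'$. By (7) at the center of $B$ and the intersecting chords theorem, $V=\ell\ell'$. By Lemma 2(b) and (7) at the far end of the first part, $(\ell+h)^2\le\ell^2+\ell\ell'$. So $h\le\ell'$, proving the claim.

Theorem 1 now gives $\angle(T_{v_i},T_{\tilde x})\le A_2$ for every $i$, passing through $T_u$ in (b). (A bound of $\Phi(1)\ge\pi/2$ is trivial.)

By (7) with $z=\tilde x$, some vertex $v$ has $|v-\tilde x|^2\le h^2+V$. In (a) this is at most $2V\le2R^2$. In (b) it is at most $|x-u|^2+V=s^2$. So $\angle(T_v,T_{\tilde x})\le A_1$.

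We finish as in [KS]. Either the angle of $\tau$ at $v$ is at least $\phi$, or another angle exceeds $(\pi-\phi)/2$. Apply Proposition 4 at the corresponding vertex and add the angles. ∎

In case (b), $\tilde x\in\overline B$ also gives $\operatorname{lfs}(\tilde x)\ge(1-\epsilon)\operatorname{lfs}(u)$. Proposition 3, with $r=s$ and $L$ equal to either side of this inequality, then gives the two bounds of [KS, Corollary 13]:
$$
h\le\big(1-\sqrt{1-\kappa^2}\big)\operatorname{lfs}(\tilde x),\qquad h\le\big(1-\epsilon-\sqrt{1-2\epsilon}\big)\operatorname{lfs}(u).
$$

## Appendix: $C^1$ manifolds

Some authors use "smooth" in a weaker sense that only requires positive feature size [S]. Theorem KS also holds for $C^1$ manifolds with $\operatorname{lfs}(p)>0$, as we now check. Only Step 2 above used second derivatives. We keep the normalization of Section 2.

**Codimension one.** Here Theorem 1 itself survives. Take $x,x'\in F$ with normals $m=n_{\nu(x)}$ and $m'=n_{\nu(x')}$. Suppose $\sigma>0$ and the points $x\pm\sigma m$ and $x'\pm\sigma m'$ lie in $F$. The Lipschitz property of $f$ and the parallelogram law give
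$$
\begin{aligned}
4\sigma&=f(x+\sigma m)-f(x'-\sigma m')+f(x'+\sigma m')-f(x-\sigma m)\\
&\le2\sqrt{|x-x'|^2+\sigma^2|m+m'|^2}.
\end{aligned}
$$
Hence $\sigma|m-m'|\le|x-x'|$. At the maximizer $x$ this applies for every $\sigma<\rho$ and all $x'$ sufficiently close to $x$, so it replaces Step 2. Estimates of this type are familiar for the eikonal equation [I].

**Higher codimension.** For $C^1$ manifolds I claim only (3) and (4), and hence Proposition 5 with $\eta_2$ as in [KS]. We use their blocking idea in the following standard form [H, Chapter 5]: a $(d-k)$-sphere in $\mathbb R^d$ cannot meet $\Sigma$ in exactly one point if it is smooth and transverse to $\Sigma$ there, because their mod 2 intersection number is zero.

Let $Q$ be the orthogonal projection onto $N_p$. For a unit vector $m\in N_q$, let $z_\pm=q\pm\ell_\pm m\in\partial F$. Then $\ell_+\ell_-=\beta$, and $\ell:=\ell_++\ell_-\ge2\sqrt\beta$.

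For each sign, some segment from $z_\pm$ to a unit vector $o\in N_p$ meets $\Sigma$. If $z_\pm\in N_p$, take $o=-z_\pm$. Otherwise, apply the parity fact to the boundary of the cone with apex $z_\pm$ and base $N_p\cap\overline F$. The base meets $\Sigma$ only at $p$, and does so transversally.

By Lemma 2 it follows that $(1+\ell_\pm)^2\le|z_\pm-o|^2\le2+2|Qz_\pm|$. Add these two inequalities, use $\ell_+^2+\ell_-^2\ge2\beta$, and apply Cauchy–Schwarz:
$$
\ell-\delta^2\le|Qz_+|+|Qz_-|
\le\sqrt{\ell\left(\frac{|Qz_+|^2}{\ell_+}+\frac{|Qz_-|^2}{\ell_-}\right)}
=\ell\sqrt{|Qm|^2+\frac{\delta_N^2}{\beta}} .
$$
Since $\cos\theta=\min_m|Qm|$ and $\delta^2/\ell\le g^2/2$, this gives (4). Then (3) follows from $\delta_N\le\delta^2/2$, a consequence of (6). ∎
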